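\documentclass{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Iso}{\operatorname{Iso}}
\newcommand{\Isom}{\operatorname{Isom}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\sk}{\mathfrak{skew}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\tV}{\widetilde{V}}

\title[Complemented sub-Riemannian isometries are Riemannian]{Isometries of complemented sub-Riemannian manifolds are Riemannian isometries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Sub-Riemannian geometry, isometry group, Killing field, invariant metric}

\begin{document}

\begin{abstract}
We give a short proof of Hladky's theorem that the smooth isometries of a complemented sub-Riemannian manifold form a Lie group, that each is determined by its horizontal differential at one point, and that the group has dimension at most $m+k(k+1)/2$, where $k$ and $m$ are the horizontal and vertical ranks. The proof writes down one Riemannian metric that all these isometries preserve. It needs neither equiregularity nor a bound on the step, and it shows in addition that the Lie group topology is the compact-open topology.
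\end{abstract}

\maketitle

\section{Introduction}

A geometric structure has a Lie group of symmetries as soon as it determines a Riemannian metric, provided that the symmetries form a closed group of isometries. This is a consequence of the theorem of Myers and Steenrod \cite{MS}. A sub-Riemannian structure measures only horizontal vectors. Even after a complement to the horizontal bundle is fixed, there is no evident way to measure vertical vectors at points where the growth of the brackets jumps.

Hladky \cite{H1} proved that the smooth isometries preserving the complement nevertheless form a Lie group. He showed that isometries and Killing fields are determined by horizontal first order data at a point, and deduced the bound $m+k(k+1)/2$ for the dimension. His proof starts from the canonical connection of \cite{H2}. An induction on foliations shows that any two points are joined by a broken horizontal geodesic of this connection. Information is carried along these curves by parallel transport, and a theorem of Palais \cite{Palais} then supplies the Lie structure.

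We show that the missing Riemannian metric exists. The vertical part of the bracket is a tensor, and its successive horizontal derivatives span the vertical space at every point. The sum of their squares, with small constant weights, completes the horizontal cometric to an invariant positive definite one. Hladky's theorem is then read off from its textbook Riemannian case. His foliation argument is not replaced by another connectivity theorem, since nothing has to be transported along horizontal curves. The Chow--Rashevskii theorem appears only in the supplementary statement about complete manifolds.

In Section \ref{S:BD} we define the tensors and prove that they span. In Section \ref{S:Iso} we build the metric and prove the main result, Theorem \ref{T:main}. In Section \ref{S:Tor} we recover the bounds on the isotropy group that \cite{H1} derives from torsion decompositions. Section \ref{S:Ex} works out a non-equiregular example. No result of \cite{H1} or \cite{H2} is used in a proof. The curvature results of \cite{H1}, and its estimates for isometries that preserve a grading, are not considered here.

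\section{Basic Definitions}\label{S:BD}

Everything is smooth and $M$ is connected. We follow the terminology of \cite{H1}.

\begin{defn}
An \emph{sRC-manifold} is a manifold $M$ with a splitting $TM=HM\oplus VM$ and an inner product $\ip{\cdot}{\cdot}$ on $HM$, such that $HM$ is bracket generating. This means that each $T_pM$ is spanned by the values at $p$ of the fields
\[ [X_1,[X_2,\dots,[X_{j-1},X_j]\dots]],\qquad j\geq 1,\quad X_i\in\Gamma(HM). \]
The ranks of $HM$ and $VM$ are $k$ and $m$, and $A=A_H+A_V$ is the decomposition of a vector $A$.
\end{defn}

The length of the brackets required may vary with $p$ and may be unbounded.

\begin{defn}
A \emph{local $H$-isometry} is a diffeomorphism between open subsets of $M$ that preserves $HM$, $VM$ and $\ip{\cdot}{\cdot}$. Those that map $M$ onto $M$ are the \emph{$H$-isometries}. They form the group $\Iso(M)$, and $\Iso_p(M)$ is the subgroup fixing $p$.

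A vector field $K$ is \emph{$H$-Killing} if $[K,\cdot]$ preserves both $\Gamma(HM)$ and $\Gamma(VM)$, and
\[ K\ip{X}{Y}=\ip{[K,X]}{Y}+\ip{X}{[K,Y]},\qquad X,Y\in\Gamma(HM). \]
These fields form a Lie algebra $\K$.
\end{defn}

The conditions on $K$ say that the Lie derivative $\mathcal{L}_K$ annihilates the two tensors $A\mapsto A_H$ and $g_0(A,A')=\ip{A_H}{A'_H}$. So $K$ is $H$-Killing exactly when its local flow consists of local $H$-isometries.

Fix any metric connection $D$ on the bundle $HM$. For $K\in\K$, the formula
\[ \B_K(X)=D_KX-[K,X] \]
is linear over functions in $X$ and defines a skew-adjoint endomorphism of $HM$. The operator in \cite{H1} is obtained by taking for $D$ the connection of \cite{H2}. The choice will not matter, because $\B_K(X)_p=-[K,X]_p$ whenever $K_p=0$.

The only differentiation we need is that of a horizontal field in a horizontal direction. It is given by the Koszul formula with projected brackets,
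\begin{equation}\label{E:Koszul}
\begin{split}
2\ip{\nabla_XY}{Z}&=X\ip{Y}{Z}+Y\ip{X}{Z}-Z\ip{X}{Y}\\
&\quad+\ip{[X,Y]_H}{Z}-\ip{[X,Z]_H}{Y}-\ip{[Y,Z]_H}{X},
\end{split}
\end{equation}
for $X,Y,Z\in\Gamma(HM)$. This is the classical nonholonomic connection of Vr\u{a}nceanu and Schouten \cite{Sch,DG}. The field $\nabla_XY$ is the horizontal part of the Levi-Civita derivative for any extension of $\ip{\cdot}{\cdot}$ with $HM\perp VM$. In particular $\nabla_{fX}Y=f\nabla_XY$ and $\nabla_X(fY)=(Xf)Y+f\nabla_XY$.

\begin{defn}
For horizontal fields, put $\tau_1(Y)=Y$ and
\begin{equation}\label{E:tau}
\begin{split}
\tau_{j+1}(X,Y_1,\dots,Y_j)=\Big(&[X,\tau_j(Y_1,\dots,Y_j)]\\
&-\sum_{i=1}^j\tau_j(Y_1,\dots,\nabla_XY_i,\dots,Y_j)\Big)_V .
\end{split}
\end{equation}
\end{defn}

Thus $\tau_2(X,Y)=[X,Y]_V$, and $\tau_j$ takes vertical values for all $j\geq2$.

\begin{lemma}\label{L:tau}
Each $\tau_j$ is a tensor $HM^{\otimes j}\to TM$, and every local $H$-isometry $F$ satisfies
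\begin{equation}\label{E:nat}
F_*\tau_j(Y_1,\dots,Y_j)=\tau_j(F_*Y_1,\dots,F_*Y_j).
\end{equation}
At every point $p$, the values of $\tau_1,\tau_2,\dots$ span $T_pM$.
\end{lemma}

\begin{proof}
Suppose $\tau_j$ is a tensor. If $X$ is multiplied by a function $f$ in \eqref{E:tau}, the only extra term is a multiple of $X$, and the vertical projection removes it. If $Y_i$ is multiplied by $f$, the two terms containing $Xf$ cancel. So $\tau_{j+1}$ is a tensor. Equation \eqref{E:nat} holds because \eqref{E:Koszul} and \eqref{E:tau} involve only Lie brackets, the splitting and the inner product.

Let $\mathcal{S}$ be the set of finite sums of fields $\tau_j(Y_1,\dots,Y_j)$ with $j\geq1$. It contains $\Gamma(HM)$. By \eqref{E:tau}, for horizontal $X$ the field $[X,\tau_j(Y_1,\dots,Y_j)]$ is the sum of a value of $\tau_{j+1}$, some values of $\tau_j$ and a horizontal field. Hence $[X,\mathcal{S}]\subseteq\mathcal{S}$. So $\mathcal{S}$ contains all iterated brackets of horizontal fields, and these span $T_pM$.
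\end{proof}

The last statement is modeled on the description of infinitesimal holonomy by covariant derivatives of curvature; see \cite[Chapter II]{KN}.

\section{The group $\Iso(M)$}\label{S:Iso}

The idea of measuring vertical vectors by means of brackets is old. On an equiregular manifold, the bracket maps onto the quotients of the flag generated by $HM$ induce inner products on these quotients. This underlies Wagner's construction \cite{DG} and Popp's measure \cite[Section 10.6]{Mont}, and Hladky \cite{H3} uses it to attach a canonical metric extension to a complement. That is the closest predecessor of Theorem \ref{T:metric}. It needs the flag to have constant ranks, as do the higher torsions of \cite[Section 4]{H1}. The tensors $\tau_j$ take values in $TM$ rather than in quotients, which is why we need no such condition.

Isometries that need not preserve a complement have been studied under other hypotheses. Strichartz \cite{Str} assumed strong bracket generation, and Alekseevsky \cite{Alek} uses Cartan connections when the symbol is constant. Capogna and Le Donne \cite{CL} showed by subelliptic regularity that the distance preserving maps of an equiregular manifold form a Lie group, and that they are determined by their horizontal differentials at a point. They also found an invariant Riemannian extension for each compact subgroup. Their metric comes after the Lie group property, whereas ours is the means of proving it. These results neither contain nor follow from Theorem \ref{T:main}.

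\begin{thm}\label{T:metric}
Every sRC-manifold has a Riemannian metric $g$ that extends $\ip{\cdot}{\cdot}$, makes $HM$ and $VM$ orthogonal, and is preserved by every local $H$-isometry.
\end{thm}

\begin{proof}
For a covector $\lambda$, let $q_j(\lambda)$ be the squared norm of the multilinear form $\lambda\circ\tau_j$. In an orthonormal frame $E_1,\dots,E_k$ of $HM$,
\[ q_j(\lambda)=\sum_{i_1,\dots,i_j}\lambda\big(\tau_j(E_{i_1},\dots,E_{i_j})\big)^2 . \]
This is a smooth nonnegative quadratic form on $T^*M$. By \eqref{E:nat} it is preserved by every local $H$-isometry.

Exhaust $M$ by compact sets with $C_j\subseteq\operatorname{int}C_{j+1}$, and define $C^j$ norms with any auxiliary metric. For $j\geq 2$ choose constants $c_j>0$ such that $c_j\|q_j\|_{C^j(C_j)}\leq2^{-j}$. Then
\[ q=q_1+\sum_{j\geq2}c_jq_j \]
converges, with all its derivatives, uniformly on compact sets. So $q$ is smooth, and it is invariant because each term is. If $q(\lambda)=0$, then $\lambda$ annihilates the values of every $\tau_j$, and $\lambda=0$ by Lemma \ref{L:tau}.

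Hence $q$ is dual to an invariant Riemannian metric $g$. The form $q_1(\lambda)$ is the squared norm of $\lambda|_{HM}$, and the other terms depend only on $\lambda|_{VM}$. So $g$ extends $\ip{\cdot}{\cdot}$ and $HM\perp VM$.
\end{proof}

We now need only the following facts of Riemannian geometry; see \cite{MS}, \cite[Chapter VI]{KN} and \cite[Theorem II.1.2]{Kob}.

\begin{thm}[Classical]\label{T:Riem}
Let $(M,g)$ be a connected Riemannian manifold and $p\in M$.
\begin{enumerate}
\item[(i)] An isometry is determined by its value and differential at $p$. A Killing field $K$ vanishes identically if $K_p=0$ and $[K,A]_p=0$ for all vector fields $A$.
\item[(ii)] With the compact-open topology, the isometry group $\Isom(M,g)$ is a Lie group acting smoothly on $M$, and the subgroup fixing $p$ is compact.
\end{enumerate}
\end{thm}

\begin{thm}\label{T:main}
Let $M$ be a connected sRC-manifold and $p\in M$.
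\begin{enumerate}
\item[(a)] An $H$-isometry $F$ is determined by $F(p)$ and $F_*|_{H_pM}$.
\item[(b)] The linear map
\[ \chi_p\colon\K\to T_pM\times\sk(H_pM),\qquad \chi_p(K)=\big(K_p,(\B_K)_p\big), \]
is injective.
\item[(c)] With the compact-open topology, $\Iso(M)$ is a Lie group acting smoothly on $M$, and $\Iso_p(M)$ is compact. The one-parameter subgroups of $\Iso(M)$ are the flows of the complete $H$-Killing fields, and
\[ \dim\Iso(M)\leq\dim\K\leq m+\frac{k(k+1)}{2}. \]
\item[(d)] If the sub-Riemannian distance is complete, then every $H$-Killing field is complete. In this case the Lie algebra of $\Iso(M)$ is identified with $\K$.
\end{enumerate}
\end{thm}

\begin{proof}
Take $g$ from Theorem \ref{T:metric}. Then $H$-isometries are isometries of $g$, and $H$-Killing fields are Killing fields of $g$.

(a) By \eqref{E:nat}, $F_*|_{H_pM}$ determines $F_*$ on the values of all the $\tau_j$ at $p$. These span $T_pM$, so Theorem \ref{T:Riem}(i) applies.

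(b) Suppose $\chi_p(K)=0$. Then $K_p=0$, and $[K,Y]_p=0$ for all horizontal $Y$. Differentiating \eqref{E:nat} along the flow of $K$ gives
\begin{equation}\label{E:der}
[K,\tau_j(Y_1,\dots,Y_j)]=\sum_{i=1}^j\tau_j(Y_1,\dots,[K,Y_i],\dots,Y_j),
\end{equation}
and the right side vanishes at $p$. Since $K_p=0$, the vector $[K,A]_p$ is a linear function of $A_p$. By Lemma \ref{L:tau} it is therefore zero for all $A$, and $K\equiv0$ by Theorem \ref{T:Riem}(i).

(c) Since $VM$ is the orthogonal complement of $HM$,
\[ \Iso(M)=\{F\in\Isom(M,g)\colon F_*HM\subseteq HM\}. \]
The group $\Isom(M,g)$ acts continuously on $TM$, so this subgroup is closed. By Cartan's closed subgroup theorem it is an embedded Lie subgroup. Likewise $\Iso_p(M)$ is closed in a compact group. The one-parameter subgroups of $\Iso(M)$ are the global flows by $H$-isometries, that is, the flows of complete $H$-Killing fields. Finally, (b) gives $\dim\K\leq(m+k)+k(k-1)/2$.

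(d) This is a standard continuation argument, independent of the rest. By the Chow--Rashevskii theorem \cite[Chapter 2]{Mont}, any two points are joined by a horizontal curve and the distance $d$ induces the manifold topology. Since $d$ is complete, closed bounded sets are compact, by the Hopf--Rinow theorem for length spaces \cite[Section 2.5]{BBI}.

Let $\varphi_t$ be the local flow of $K\in\K$. Choose $\epsilon>0$ such that the arc $\Lambda=\{\varphi_t(p)\colon|t|\leq\epsilon\}$ is defined. Given $x\in M$, join $p$ to $x$ by a horizontal curve $\gamma$ of length $\ell$. The set $C=\{y\colon d(y,\Lambda)\leq\ell\}$ is compact, so there is $\delta>0$ such that $\varphi_s$ is defined on $C$ for $|s|\leq\delta$. Suppose that $|t|\leq\epsilon$ and $\varphi_t$ is defined on $\gamma$. Then $\varphi_t\circ\gamma$ is a horizontal curve of length $\ell$ starting on $\Lambda$, so it lies in $C$. Hence $\varphi_{t+s}$ is defined on $\gamma$ for $|s|\leq\delta$. Starting from $t=0$, we find after finitely many steps that $\varphi_t(x)$ is defined for $|t|\leq\epsilon$. As $\epsilon$ does not depend on $x$, the field $K$ is complete.
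\end{proof}

\begin{rem}
Parts (a) and (b) use only Theorem \ref{T:Riem}(i), which is the elementary fact that isometries commute with the exponential map. Given (b), Palais's theorem \cite[Theorem I.3.1]{Kob} makes $\Iso(M)$ a Lie transformation group, as in \cite{H1}. We use Myers--Steenrod in its place because it also identifies the topology.
\end{rem}

\section{Torsion bounds on $\dim\Iso_p(M)$}\label{S:Tor}

The refined estimates of \cite[Section 4]{H1} are stated in terms of the torsion of the canonical connection. On horizontal vectors that torsion is $-\tau_2$, so we can derive them directly from \eqref{E:der}.

Fix $p$ and let $\K_p=\{K\in\K\colon K_p=0\}$. By Theorem \ref{T:main}(c), we have $\dim\Iso_p(M)\leq\dim\K_p$. The flow of $K\in\K_p$ has differential $e^{tL}$ at $p$, where $L=-[K,\cdot]_p$. The restriction $B$ of $L$ to $H_pM$ is $(\B_K)_p$, which determines $K$ by Theorem \ref{T:main}(b). Equation \eqref{E:der} gives
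\begin{equation}\label{E:LB}
L\,\tau_2(X,Y)=\tau_2(BX,Y)+\tau_2(X,BY),\qquad X,Y\in H_pM.
\end{equation}

For a subspace $E\subseteq H_pM$, put
\begin{align*}
\Omega(E)&=\{\tau_2(X,Y)\colon X,Y\in E,\ \|X\|=\|Y\|=1\},\\
\mathfrak{h}(E)&=\{B\in\sk(E)\colon\tau_2(BX,Y)+\tau_2(X,BY)=0\text{ for all }X,Y\in E\}.
\end{align*}
Let $\St(E)$ be the Lie group of linear automorphisms of $\operatorname{span}\Omega(E)$ that preserve the compact set $\Omega(E)$. Let $V^1_p=\operatorname{span}\Omega(H_pM)$, and let $\K_p^\bullet$ consist of the $K\in\K_p$ for which $L$ vanishes on $V^1_p$.

\begin{defn}[\cite{H1}]
A \emph{strong torsion decomposition} at $p$ is an orthogonal splitting $H_pM=\tH^0\oplus\tH^1\oplus\dots\oplus\tH^s$ such that $\tH^0$ is the kernel of $\tau_2$, $\tau_2(\tH^i,\tH^j)=0$ for $i\neq j$, and $V^1_p$ is the direct sum of the spaces $\tV^i=\operatorname{span}\Omega(\tH^i)$, $1\leq i\leq s$.
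\end{defn}

\begin{thm}\label{T:tor}
For any strong torsion decomposition at $p$, with $h_0=\dim\tH^0$,
\begin{align*}
\dim\K_p^\bullet&\leq\frac{h_0(h_0-1)}{2}+\sum_{i=1}^s\dim\mathfrak{h}(\tH^i),\\
\dim\K_p&\leq\dim\K_p^\bullet+\min\Big\{\dim\St(H_pM),\ \sum_{i=1}^s\dim\St(\tH^i)\Big\}.
\end{align*}
\end{thm}

\begin{proof}
Let $K\in\K_p$. We claim that $B$ preserves each $\tH^i$. By \eqref{E:LB} it preserves $\tH^0$. Being skew-adjoint, it also preserves $(\tH^0)^\perp$. Now take $X\in\tH^i$ and $Y\in\tH^j$ with $i,j\geq1$ distinct. The left side of \eqref{E:LB} is zero, and the two terms on the right lie in $\tV^j$ and $\tV^i$ respectively. So both vanish. The $\tH^j$-component of $BX$ therefore lies in the kernel of $\tau_2$, and is zero. This proves the claim.

If $K\in\K_p^\bullet$, then \eqref{E:LB} puts the $i$th block of $B$ in $\mathfrak{h}(\tH^i)$. This gives the first inequality. For any $K\in\K_p$ we have $e^{tL}\tau_2(X,Y)=\tau_2(e^{tB}X,e^{tB}Y)$, so $e^{tL}$ preserves $\Omega(H_pM)$ and each $\Omega(\tH^i)$. Thus the linear map $K\mapsto L|_{V^1_p}$ takes values in the Lie algebra of $\St(H_pM)$ and in that of $\prod_i\St(\tH^i)$. Its kernel is $\K_p^\bullet$, and the second inequality follows.
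\end{proof}

This argument bypasses the comparison of stabilizers by extremal points that is used in \cite{H1}.

The mixed torsion gives a second estimate. For vertical $U$ and horizontal $X,Y$, define
\[ 2\ip{S_UX}{Y}=U\ip{X}{Y}-\ip{[U,X]_H}{Y}-\ip{X}{[U,Y]_H}. \]
The right side is tensorial in all three arguments. The self-adjoint map $S_U$ is the operator $\mathcal{T}^0_U$ of \cite{H1}.

\begin{thm}
$\dim\K_p^\bullet\leq\dim\{B\in\mathfrak{h}(H_pM)\colon BS_U=S_UB\text{ for all }U\in V^1_p\}$.
\end{thm}

\begin{proof}
Let $K\in\K_p^\bullet$ and $U\in V^1_p$. Then $B\in\mathfrak{h}(H_pM)$ by \eqref{E:LB}. Local $H$-isometries preserve the tensor $S$, so $e^{tB}S_Ue^{-tB}=S_{e^{tL}U}=S_U$. Differentiate at $t=0$.
\end{proof}

\section{An example}\label{S:Ex}

Consider the Martinet structure on $\mathbb{R}^3$, with orthonormal horizontal frame
\[ X=\partial_x,\qquad Y=\partial_y+\tfrac12x^2\partial_z \]
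and complement spanned by $\partial_z$. (See \cite{GW} for isometries of general metrics on such distributions.) By \eqref{E:Koszul}, $X$ and $Y$ are parallel. Hence
\[ \tau_2(X,Y)=x\,\partial_z,\qquad\tau_3(X,X,Y)=\partial_z,\qquad\tau_3(Y,X,Y)=0, \]
and $\tau_j=0$ for $j\geq4$. So $q_2(\lambda)=2x^2\lambda(\partial_z)^2$ and $q_3(\lambda)=2\lambda(\partial_z)^2$. The series is finite, so any positive weights will do. With $c_2=c_3=\frac12$ we get
\[ g=dx^2+dy^2+\frac{\left(dz-\frac12x^2\,dy\right)^2}{1+x^2}. \]
The equiregular construction uses only $\tau_2$ where $x\neq0$, and its metric blows up along the plane $x=0$. The metric $g$ is smooth across this plane.

The same tensors determine $\K$. Any $K\in\K$ preserves $q_2$ and $q_3$, and $q_2=x^2q_3$, so $Kx=0$. Then $K$ commutes with $X$, which is the horizontal gradient of $x$. If $K_p=0$, then $(\B_K)_p$ is a skew-adjoint map of a plane that annihilates $X_p$, so it is zero. By Theorem \ref{T:main}(b), $K\mapsto K_p$ embeds $\K$ in the kernel of $dx$. Since $\partial_y$ and $\partial_z$ are $H$-Killing, they form a basis of $\K$.

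\end{document}
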